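\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\cD{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\title{An elementary proof of Augeri's nonlinear large deviation bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Augeri's two general estimates for functions with a gradient of low complexity: the mean-field bound on the partition function and the nonlinear large deviation upper bound. Both follow from one pointwise inequality, obtained by writing the first order condition at a maximum. The only other ingredients are Jensen's inequality and a union bound. For the large deviation bound, the argument also removes the essential smoothness assumption and one of the two error terms.
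\end{abstract}

\section{Introduction}

Let $X$ be a random vector in $\RR^n$ and $f$ a real function on $\RR^n$. One way to make $f(X)$ atypical is to move the barycenter of $X$, at a cost given by the Cram\'er transform of its law. How much more likely than this can a deviation of $f(X)$ be?

Chatterjee and Dembo \cite{CD} discovered that, on the discrete hypercube, the answer is governed by the size of a net of the set of gradients of $f$, together with terms involving second derivatives. Their estimate was extended to other product spaces by Yan \cite{Yan}. Eldan \cite{Eldan} and Austin \cite{Austin} obtained related bounds from structure theorems for Gibbs measures, and Cook and Dembo \cite{CoD} from coverings by convex sets.

Augeri \cite{A1} proved two bounds which need neither a product structure nor second derivatives. The first one, on the partition function, is derived from the minimax theorem and Legendre biduality. The second one, on the probability of a deviation, takes considerably more work. Its proof applies the Kuhn--Tucker theorem to a problem posed on a polar set, uses the duality of essentially smooth functions to locate the optimizer, and then discretizes both the Lagrange multiplier and a family of sets depending on it. In \cite[Section 6]{A2}, she proved a variant for Bernoulli product measures in terms of the Rademacher width. That argument goes through the minimax theorem and biduality, and it also leaves a logarithmic error term.

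We will prove both bounds of \cite{A1} without any duality theorem and without multipliers. The point is that the pointwise inequality behind the first bound follows from elementary calculus, and that it holds for \emph{every} compactly supported measure. Applied to the law of $X$, it gives the bound on the partition function. Applied to an auxiliary measure, with one atom for each point of the net, it shows that each tail of $f(X)$ is covered by as many half-spaces as there are points in the net. These half-spaces miss a level set of the Cram\'er transform, so that each of them is unlikely.

\subsection{Main results}

For a probability measure $\mu$ on $\RR^n$, we write
$$ \Lambda_\mu(\lambda) = \log \int e^{\langle \lambda, x\rangle} d\mu(x), \qquad \Lambda_\mu^*(y) = \sup_{\lambda \in \RR^n} \{ \langle \lambda, y\rangle - \Lambda_\mu(\lambda)\}.$$
The function $\Lambda^*_\mu$ is convex and lower semicontinuous, being a supremum of affine functions. It is non-negative, since $\Lambda_\mu(0)=0$. Norms and diameters are Euclidean. An \emph{$\eps$-net} of a set $W$ is a finite subset of $\RR^n$ which comes within distance $\eps$ of every point of $W$.

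The first statement is \cite[Theorem 1.1]{A1}.

\begin{The}\label{partition}
Suppose that the support of $\mu$ is compact, and that its convex hull $K$ has diameter $D>0$. Let $f:\RR^n\to\RR$ be of class $C^1$, let $\delta>0$, and let $\cD$ be a $\delta/D$-net of the convex hull of $\nabla f(K)$. Then
$$ \log \int e^f d\mu \leq \sup_{y\in\RR^n} \{ f(y) - \Lambda^*_\mu(y)\} + \log|\cD| + \delta.$$
\end{The}

In the large deviation bound, the set of gradients is replaced by any compact convex set $W\subset\RR^n$ such that
\begin{equation}\label{incr}
\forall x,y\in K, \quad f(x)-f(y) \leq \sup_{\lambda\in W} \langle \lambda, x-y\rangle.
\end{equation}
This condition forces $f$ to be Lipschitz on $K$. For $S\subset \RR$, we denote by $V_\delta(S)$ the set of points at distance less than $\delta$ from $S$, and we put
$$ \forall t\in\RR, \quad I(t) = \inf\{ \Lambda^*_\mu(y) : y \in \RR^n,\ f(y)=t\}.$$

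\begin{The}\label{NL}
Let $X$ be a random vector in $\RR^n$ with arbitrary law $\mu$, let $f:\RR^n\to\RR$ be measurable, and let $r,\delta>0$. Let $K$ be a Borel set of diameter $D\in(0,+\infty)$ such that
$$ \{\Lambda^*_\mu\leq r\}\subset K \quad\text{and}\quad \PP(X\notin K)\leq e^{-r}.$$
If $W$ is a compact convex set satisfying \eqref{incr} and $\cD$ is a $\delta/(2D)$-net of $W$, then
$$ \PP\big( f(X)\notin V_\delta(\{I\leq r\})\big) \leq (2|\cD|+1)\,e^{-r}.$$
\end{The}

\begin{Rem}
Theorem \ref{NL} contains \cite[Theorem 1.5]{A1}. There, $\Lambda_\mu$ is assumed to be essentially smooth, $K=\{\Lambda^*_\mu\leq\kappa\}$ for some $\kappa\geq r$, and the logarithm of the probability is bounded by
$$ -r+\log|\cD| + \log\Big(\frac{\kappa LD}{\delta}\vee 1\Big)+2, \qquad L=\sup_{\lambda\in W}\|\lambda\|,$$
an expression which is finite only when $K$ is bounded. Our bound is at most $-r+\log|\cD|+\log 3$, and $\log 3<2$.
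\end{Rem}

We also recover the upper tail estimate \cite[Corollary 1.8]{A1}, without its assumption that the function
$$\phi(t)=\inf\{\Lambda^*_\mu(y) : y\in \RR^n,\ f(y)\geq t\}$$
is strictly increasing.

\begin{Cor}\label{tail}
Let $t\in\RR$. If the assumptions of Theorem \ref{NL} hold with $r=\phi(t-\delta)$, then
$$ \PP( f(X)\geq t) \leq (2|\cD|+1)\,e^{-\phi(t-\delta)}.$$
\end{Cor}

\begin{proof}
Let $0<s<\phi(t-\delta)$. The assumptions also hold with $r=s$. For $z\geq t-\delta$ we have $I(z)\geq\phi(t-\delta)>s$, so that $V_\delta(\{I\leq s\})\subset(-\infty,t)$. Theorem \ref{NL} gives $\PP(f(X)\geq t)\leq (2|\cD|+1)e^{-s}$, and we let $s$ increase to $\phi(t-\delta)$.
\end{proof}

\section{Mean-field and large deviation upper bounds}

\subsection{A pointwise inequality}

For $\nu=\mu$, the following inequality is the one Augeri obtains from the minimax theorem in her proof of \cite[Theorem 1.1]{A1}. We prove it directly, and we leave the measure $\nu$ free.

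\begin{Lem}\label{pointwise}
Let $K\subset\RR^n$ have finite diameter $D$. Let $f:K\to\RR$ satisfy \eqref{incr} with $W$ compact and convex, and let $\cD$ be an $\eps$-net of $W$. For any probability measure $\nu$ carried by a compact convex set $C\subset K$, and any $x\in K$,
$$ f(x)\leq \sup_{y\in C}\{f(y)-\Lambda^*_\nu(y)\} + \max_{\xi\in\cD}\{\langle\xi,x\rangle-\Lambda_\nu(\xi)\} + \eps D.$$
\end{Lem}

\begin{proof}
The function $\Lambda_\nu$ is smooth and convex on $\RR^n$. Its gradient at $\lambda$ is the barycenter of the probability measure $e^{\langle\lambda,\cdot\rangle-\Lambda_\nu(\lambda)}d\nu$, and therefore belongs to $C$. Hence the function
$$ G(\lambda)=\langle\lambda,x\rangle-\Lambda_\nu(\lambda)$$
satisfies $\|\nabla G\|\leq D$ on $\RR^n$.

Let $\lambda$ maximize $G$ over $W$, and put $y=\nabla\Lambda_\nu(\lambda)\in C$, so that $\nabla G(\lambda)=x-y$. For any $\eta\in W$, the segment from $\lambda$ to $\eta$ stays in $W$. Differentiating $G$ along it at $\lambda$ gives $\langle\eta-\lambda,x-y\rangle\leq 0$. By \eqref{incr},
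$$ f(x)-f(y)\leq\langle\lambda,x-y\rangle.$$
The concave function $\eta\mapsto\langle\eta,y\rangle-\Lambda_\nu(\eta)$ has a critical point at $\lambda$, so $\Lambda^*_\nu(y)=\langle\lambda,y\rangle-\Lambda_\nu(\lambda)$. The last display thus reads
$$ f(x)\leq f(y)-\Lambda^*_\nu(y)+G(\lambda).$$
Finally, $G(\lambda)\leq G(\xi)+\eps D$ for any $\xi\in\cD$ within distance $\eps$ of $\lambda$.
\end{proof}

From here, Theorem \ref{partition} follows as in \cite{A1}.

\begin{proof}[Proof of Theorem \ref{partition}]
The convex hull $W$ of $\nabla f(K)$ is compact, and satisfies \eqref{incr} by the mean value theorem. Let $M=\sup\{f-\Lambda^*_\mu\}$. Lemma \ref{pointwise} with $\nu=\mu$, $C=K$ and $\eps=\delta/D$ gives
$$ \forall x\in K,\quad e^{f(x)}\leq e^{M+\delta}\sum_{\xi\in\cD}e^{\langle\xi,x\rangle-\Lambda_\mu(\xi)}.$$
Each term of the sum has integral $1$ with respect to $\mu$.
\end{proof}

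\subsection{A half-space argument}

The probabilistic input for Theorem \ref{NL} is a classical consequence of Jensen's inequality. It is a form of Csisz\'ar's conditioning argument for convex sets \cite{Csiszar}. The idea of combining such a bound with a covering of the deviation event by convex sets is that of Cook and Dembo \cite{CoD}.

\begin{Lem}\label{bary}
Let $E$ be a bounded Borel set with $\mu(E)\geq e^{-r}$. Then the barycenter $z$ of $\mu(\,\cdot\,|E)$ satisfies $\Lambda^*_\mu(z)\leq r$.
\end{Lem}

\begin{proof}
For every $\lambda\in\RR^n$, Jensen's inequality gives
$$ e^{\Lambda_\mu(\lambda)}\geq\int_E e^{\langle\lambda,x\rangle}d\mu(x)\geq\mu(E)\,e^{\langle\lambda,z\rangle}\geq e^{\langle\lambda,z\rangle-r}. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{NL}]
Write $N=|\cD|$ and $A=\{\Lambda^*_\mu\leq r\}$. The set $A$ is closed, convex and contained in the bounded set $K$. It is non-empty, by Lemma \ref{bary} applied to a large ball. As $f$ is continuous on $K$, the image $f(A)$ is a compact interval $[a,b]$, and $[a,b]\subset\{I\leq r\}$ by the definition of $I$.

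For each $\xi\in\cD$, let $y_\xi$ be a point of $A$ at which $\langle\xi,\cdot\rangle$ is maximal, and set
$$ E_\xi=\{x\in K : \langle\xi,x\rangle>\langle\xi,y_\xi\rangle\}.$$
Then $\mu(E_\xi)<e^{-r}$. Otherwise, the barycenter $z$ of $\mu(\,\cdot\,|E_\xi)$ would lie in $A$ by Lemma \ref{bary}, while $\langle\xi,z\rangle>\langle\xi,y_\xi\rangle$, against the choice of $y_\xi$.

We now show that $f(x)\leq b+\delta/2$ for any $x\in K$ outside all the sets $E_\xi$. Let $\nu$ be the law of $y_\xi$ when $\xi$ is uniform on $\cD$. This measure is carried by $A$ and gives mass at least $1/N$ to each $y_\xi$. Thus, for any $\beta>0$ and $\xi\in\cD$,
$$ \Lambda_\nu(\beta\xi)\geq\langle\beta\xi,y_\xi\rangle-\log N\geq\langle\beta\xi,x\rangle-\log N.$$
We apply Lemma \ref{pointwise}, with $C=A$, to the function $\beta f$, the set $\beta W$ and its $\beta\delta/(2D)$-net $\beta\cD$. Since $f\leq b$ on $A$ and $\Lambda^*_\nu\geq0$, we get
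$$ \beta f(x)\leq\beta b+\log N+\beta\delta/2.$$
Dividing by $\beta$ and letting $\beta\to+\infty$ proves the claim. A union bound over the sets $E_\xi$ now gives
$$ \PP\big(X\in K,\ f(X)>b+\delta/2\big)\leq Ne^{-r}.$$

Exchanging $x$ and $y$ in \eqref{incr} shows that $-f$ satisfies the same condition with the set $-W$, which has the net $-\cD$. The same argument therefore yields
$$ \PP\big(X\in K,\ f(X)<a-\delta/2\big)\leq Ne^{-r}.$$
Since $[a-\delta/2,b+\delta/2]\subset V_\delta(\{I\leq r\})$, the theorem follows by adding these two bounds to $\PP(X\notin K)\leq e^{-r}$.
\end{proof}

\begin{Rem}
The limit $\beta\to+\infty$ is the familiar approximation of a maximum by the logarithm of a sum of exponentials. It lets Lemma \ref{pointwise} do the work for which \cite{A1} and \cite{A2} use the Kuhn--Tucker and minimax theorems. The half-space $\{\langle\xi,\cdot\rangle>\langle\xi,y_\xi\rangle\}$ depends only on the direction of $\xi$. This is why no multiplier has to be discretized, and why the term $\log\big((\kappa LD/\delta)\vee1\big)$ disappears.
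\end{Rem}

\begin{Rem}
The convexity of $W$ is used only in the first order condition of Lemma \ref{pointwise}, but it cannot be dropped. Take $\mu$ uniform on $\{-1,1\}^n$, $K=[-1,1]^n$ and $f(x)=\min_i|x_i|$. Then \eqref{incr} holds for the set $W$ formed by the $2n$ signed coordinate vectors, which is a net of itself at every scale. From $\Lambda_\mu(\lambda)\leq\|\lambda\|^2/2$ we get $\Lambda^*_\mu(y)\geq\|y\|^2/2\geq nf(y)^2/2$, so that $\{I\leq n/8\}\subset[0,1/2]$. As $f(X)=1$ almost surely, the conclusion of Theorem \ref{NL} with $r=n/8$ and $\delta=1/2$ would read $1\leq(4n+1)e^{-n/8}$, which fails for large $n$.
\end{Rem}

\end{document}
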